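\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[a4paper,total={15cm,23cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}

\title[Sharp bounds for the total index]{Sharp bounds for the total index\\ via splitting of Fano type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

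\begin{abstract}
The total index of a klt Fano variety $X$ is known to be at most $\dim X+\rho(X)$. We prove that, for canonical singularities, the Picard number can be replaced by the number of indecomposable factors of $X$. More generally, we find the optimal bound for $\eps$-lc pairs of Fano type, for every $\eps\in[0,1]$. It follows that an $\eps$-lc Fano variety of bounded nef complexity, with $\eps>0$ fixed, has bounded Picard number once its projective space factors are removed. The main tool is a splitting theorem for contractions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

The index of an $n$-dimensional Fano manifold is at most $n+1$, by a theorem of Kobayashi and Ochiai \cite{KO}. In higher Picard number one can also ask into how many nef pieces the anticanonical class breaks. Motivated by Mukai's conjecture, Gongyo \cite{Gon} introduced an invariant that counts them. We use its rational version \cite[Definition 1.2]{E+}.

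\begin{definition}
The \emph{total index} $\tau_X$ of a Fano variety $X$ is the supremum of $\sum m_i$ over all decompositions $-K_X\equiv\sum m_iM_i$ with $m_i\in\Q_{>0}$ and $M_i\not\equiv0$ nef and Cartier. The \emph{nef complexity} is $c_X=\dim X+\rho(X)-\tau_X$.
\end{definition}

Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang and Watanabe \cite[Theorem 4.2]{E+} considered klt pairs $(X,\Delta)$ of Fano type with $K_X+\Delta+\sum m_iM_i\equiv0$. They proved that
\begin{equation}\label{eq:old}
\sum m_i\le\dim X+\min\{\rho(X),\dim X\},
\end{equation}
with equality only for products of projective spaces. Watanabe \cite{Wat} then classified the klt Fano varieties with $c_X<2$, and showed that every rational number $\ge2$ is a nef complexity. The generalized Mukai conjecture, which concerns the pseudo-index of smooth Fano varieties, is the subject of the recent preprint \cite{OAI}, which we do not use.

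Our main result improves \eqref{eq:old} with no restriction on the nef complexity. Call a variety \emph{indecomposable} if it has positive dimension and is not a product of two varieties of positive dimension.

\begin{theorem}\label{thm:main}
Let $X$ be a projective variety of Fano type, and let $(X,\Delta)$ be an $\eps$-lc pair, where $0\le\eps\le1$. Let $M_1,\dots,M_s\not\equiv0$ be nef Cartier divisors, and let $m_i>0$ be real numbers such that $-(K_X+\Delta+\sum m_iM_i)$ is nef. Write $X\simeq X_1\times\dots\times X_p$ with each $X_j$ indecomposable, and set $\nu_j=\min\{\rho(X_j),\dim X_j\}$. Then
\begin{equation}\label{eq:main}
\sum_{i=1}^s m_i\le\dim X+p+(1-\eps)\sum_{j=1}^p\max\{\nu_j-2,0\}.
\end{equation}
Equality is attained for every $\eps$ and all possible values of $p$, $\dim X_j$ and $\nu_j$.
\end{theorem}

The case $\eps=1$ extends the Kobayashi--Ochiai bound to arbitrary Picard number.

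\begin{corollary}\label{cor:can}
An indecomposable Fano variety $X$ with canonical singularities satisfies $\tau_X\le\dim X+1$. Equivalently, $c_X\ge\rho(X)-1$.
\end{corollary}

This fails for klt singularities. For $\eps=2/q$, Example \ref{ex:klt} gives indecomposable $\eps$-lc Fano varieties whose total index is within $1$ of the right-hand side of \eqref{eq:main}. We do not determine the best bound for $\eps<1$ under the additional hypothesis $\Delta=0$.

\begin{corollary}\label{cor:bounded}
In the setting of Theorem \ref{thm:main}, set $c=\dim X+\rho(X)-\sum m_i$. Let $X'$ be the product of those $X_j$ that are not projective spaces. If $c<1$, then $X'$ is a point. If $\eps>0$, then $\rho(X')\le\max\{2,1/\eps\}\cdot c$.
\end{corollary}

For reflexive polytopes we obtain the following bound. In \cite[Corollary 1.11]{E+} the bound is the number of facets. For nef partitions, compare \cite[Section 6]{BN}.

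\begin{corollary}\label{cor:poly}
Let $P$ be an $n$-dimensional reflexive polytope which is not a product of lattice polytopes of smaller dimension. If $P$ is a Minkowski sum $\sum\lambda_iP_i$, where $\lambda_i>0$ and the $P_i$ are lattice polytopes of positive dimension, then $\sum\lambda_i\le n+1$.
\end{corollary}

Theorem \ref{thm:main} follows from a splitting criterion. We write $[s]=\{1,\dots,s\}$ and $m(J)=\sum_{i\in J}m_i$.

\begin{theorem}\label{thm:split}
Let $X$ be a projective variety of Fano type and let $(X,\Delta)$ be a klt pair. Let $f\colon X\to Y$ be a contraction, with $0<\dim Y<\dim X$, whose general fiber $(F,\Delta_F)$ is $\eps$-lc for some $0<\eps\le1$. Let $M_1,\dots,M_s\not\equiv0$ be nef Cartier divisors on $Y$ with ample sum, such that $-(K_X+\Delta+\sum m_if^*M_i)$ is nef. Set $d(J)=\dim Y-\kappa(\sum_{i\notin J}M_i)$, and assume one of the following:
\begin{itemize}
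\item[(a)] $m(J)>d(J)+(1-\eps)|J|$ for all nonempty $J\subset[s]$;
\item[(b)] $m(J)>(2-\eps)\,d(J)$ for all nonempty $J\subset[s]$.
\end{itemize}
Then $X\simeq Y'\times F$, and $f$ is the first projection followed by a birational morphism.
\end{theorem}

To prove it, we use part of $\sum m_iM_i$ to make a general point of $Y$ a log canonical center, and we degenerate $X$ along the fiber over this point. The unused part forces the limit to be a product. The main difficulty is that the $M_i$ are not known to have sections and the $m_i$ may all be small. We overcome it in Theorem \ref{thm:cut}, by trading the $M_i$ for hyperplane classes of rational maps to projective spaces.

Several ingredients come from earlier work. Linear programming was applied to the total index in \cite{Sato,Wat}, and the polymatroid of a nef decomposition is used in \cite{Wat}. The proof of Proposition \ref{prop:klt} adapts the theorem of Araujo and Druel \cite{AD13,AD14} that the general log leaf of an algebraically integrable Fano foliation is not klt. The proof of Theorem \ref{thm:cut} uses Kawamata's argument \cite{Kaw} for the normality of minimal lc centers.

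\subsubsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:centers} constructs the log canonical centers. Theorems \ref{thm:split} and \ref{thm:main} are proved in Sections \ref{sec:split} and \ref{sec:main}, and Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Pairs}
We follow \cite{KM} for pairs and \cite{BZ} for generalized pairs. A pair is \emph{$\eps$-lc} if every prime divisor on or over it has log discrepancy at least $\eps$. Thus $1$-lc means canonical with zero boundary. We write $B=B^+-B^-$ for the positive and negative parts of a divisor.

On a variety of Fano type, nef divisors are semiample, and a small $\Q$-factorialization is a Mori dream space \cite{BCHM}. A Cartier divisor that is numerically trivial over the base of a contraction descends to a Cartier divisor \cite[Lemma 2.9]{E+}. By the \emph{connectedness lemma}, the non-klt locus of a projective pair $(X,B)$ is connected when $-(K_X+B)$ is ample.

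\begin{theorem}[{\cite[Theorem 2.2]{Fuj}}]\label{thm:fujita}
Let $L$ be a nef and big Cartier divisor on a smooth projective variety $V$ of dimension $d\ge1$. If $K_V+dL$ is not pseudo-effective, then $L$ is the pullback of $\OO(1)$ by a birational morphism $V\to\PP^d$.
\end{theorem}

\begin{theorem}[{\cite{BP}; see also \cite[Theorem 2.11]{CP}}]\label{thm:wp}
Let $W\to Z$ be a contraction of smooth projective varieties with general fiber $V$, and let $B\ge0$ be a $\Q$-divisor on $W$. If $(V,B|_V)$ is klt and $K_V+B|_V$ is pseudo-effective, then $K_{W/Z}+B$ is pseudo-effective.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.12]{Xu}}]\label{thm:special}
Let $(X,\Delta)$ be a projective klt $\Q$-pair such that $L=-\ell(K_X+\Delta)$ is ample, where $\ell>0$ is sufficiently divisible. Let $v=\ord_E$, where $E$ is the only lc place of an lc $\Q$-pair $(X,B)$ with $B\ge\Delta$ and $-(K_X+B)$ ample. Then
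\[
\mathcal X=\operatorname{Proj}\bigoplus_{q\ge0}\bigoplus_{j\in\mathbb Z}\{\sigma\in H^0(X,qL)\mid v(\sigma)\ge j\}\,t^{-j}\longrightarrow\mathbb A^1_t
\]
is a flat projective family with normal total space. Its central fiber is normal and of Fano type.
\end{theorem}

\subsubsection*{Units and frames}
Let $Y$ be a normal projective variety of dimension $n$. A \emph{subfield} will always mean a field $\C\subset k\subset\C(Y)$ that is algebraically closed in $\C(Y)$. We write $\dim k$ for its transcendence degree, and $kk'$ for the smallest subfield containing $k$ and $k'$. A \emph{model} of $k$ is a smooth projective variety with function field $k$. A divisor $D$ on a model pulls back to a b-divisor $\mathbf D$ of $Y$, whose trace on $Y$ is denoted by $D_Y$. We keep the letter $D$ for the pullback under any morphism to the model.

\begin{definition}
A \emph{unit} is the b-divisor $\bL$ given by a big and semiample Cartier divisor on a model of a subfield $k(\bL)\ne\C$. It is \emph{defined over} $k$ if $k(\bL)\subset k$. It is \emph{linear} if it is given by a hyperplane in a model $\PP^r$ of $k(\bL)$.
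\end{definition}

By Stein factorization, the pullback of a big and semiample Cartier divisor by any nonconstant dominant rational map is a unit.

Given units $\bM_1,\dots,\bM_s$ and $J\subset[s]$, let $k(J)$ be the smallest subfield containing $k(\bM_i)$ for all $i\in J$. The \emph{rank} of $J$ is $r(J)=\dim k(J)$. Let $\Omega(\bL)\subset\Omega_{\C(Y)/\C}$ be the $\C(Y)$-span of $dk(\bL)$. Then $r(J)=\dim\sum_{i\in J}\Omega(\bM_i)$, so $r$ is submodular.

A sequence of units $\bL_1,\dots,\bL_e$, with repetitions allowed, is \emph{independent} if there are linearly independent vectors $\alpha_j\in\Omega(\bL_j)$. By Rado's theorem, this means that each subsequence has rank at least its length. Independence \emph{over $k$} is defined in the same way modulo $dk$. A \emph{frame} is an independent sequence of length $n$. A frame has positive intersection number, because general members of multiples of the $\bL_j$ through a general point meet transversally there.

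A sum $\bM=\sum m_i\bM_i$ with $m_i\in\Q_{\ge0}$ is \emph{balanced} if $m([s])=n$ and $m(J)\le r(J)$ for all $J$. Terms with coefficient zero are discarded. A nonempty set $T$ is \emph{tight} if $m(T)=r(T)$, and we write $\bM_T=\sum_{i\in T}m_i\bM_i$.

\begin{lemma}\label{lem:comb}
With this notation, the following hold.
\begin{enumerate}
\item A balanced sum is a convex combination of sums of frames.
\item If $r([s])=n$ and $x\in\Q^s$ satisfies $x(J)\ge n-r([s]\setminus J)$ for all $J$, then there is a balanced sum $\sum b_i\bM_i$ with $b_i\le x_i$ for all $i$.
\item Let $V$ be a general member of a family of subvarieties covering $Y$. Then a frame has a subsequence that restricts to a frame on $V$.
\item Let $W$ be a model of $k(T)$, and let $V$ be a general fiber of $Y\dashrightarrow W$. Then $\bM$ is balanced with $T$ tight if and only if $\bM_T$ is balanced on $W$ and the remaining terms restrict to a balanced sum of units on $V$.
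\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are standard facts on the base polytope of an integral polymatroid \cite[Chapter 44]{Sch}. Item (3) holds because $\Omega_Y|_V\to\Omega_V$ is surjective. For (4), the rank of $J$ on $V$ is $r(J\cup T)-r(T)$. This gives the direct implication. The converse follows from $r(J\cap T)+r(J\cup T)-r(T)\le r(J)$.
\end{proof}

\section{Log canonical centers of balanced sums}\label{sec:centers}

We study generalized pairs of the following kind. No assumption is made on their singularities.

\begin{setup}\label{setup}
The variety $Y$ is normal and projective of dimension $n\ge1$, $\Delta\ge0$ is a $\Q$-divisor, $\bM$ is a balanced sum of units, $\bA$ is a nef and big $\Q$-Cartier b-divisor, and
\[K_Y+\Delta+M_Y+A_Y\sim_\Q0.\]
\end{setup}

\begin{proposition}\label{prop:klt}
In Setup \ref{setup}, the pair $(Y,\Delta+\bM+\bA)$ is generalized klt. In particular, $Y$ is of Fano type.
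\end{proposition}

\begin{proof}
The last assertion follows from the first by \cite[Lemma 2.7]{E+}. We prove the first by induction on $n$.

Take a log resolution $\tilde Y$ on which $\bM$ and $\bA$ descend. Write the crepant boundary as $B+S-N$, where $B,S,N\ge0$ have no common components, the coefficients of $B$ are $<1$, and those of $S$ are $\ge1$. Suppose that $S\ne0$. The generalized klt pair $(\tilde Y,B+\bM+\bA)$ has log canonical class $N-S$. Its MMP over $Y$ contracts $N$, by the negativity lemma. It does not contract all of $S$, since the output would then be a generalized klt crepant model of our pair. Hence a further MMP ends with a Mori fiber space $Y'\to Y''$ on which $S$ is relatively ample; see \cite{BCHM} and \cite[Lemma 4.4]{BZ}.

Let $G$ be a general fiber, let $g=\dim G$, and let $S_G$ be the support of $S|_G$. Divisors restricted from $Y'$ to $G$ are $\Q$-Cartier and numerically proportional to a fixed ample class, and we write $\deg$ for the factor. By Lemma \ref{lem:comb}(1) and (3), some of the units in $\bM$ restrict to a frame $\bL_1,\dots,\bL_g$ on $G$ with
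\begin{equation}\label{eq:neg}
\deg\Big(K_G+S_G+\sum L_{j,G}\Big)<0.
\end{equation}
This is impossible on a curve, so $g\ge2$. Let $\bL$ be a member of the frame of least degree.

We claim that there is a non-klt pair $(V,B_V)$, with $B_V\ge0$, such that $V$ normalizes a general member of a family covering $G$, $0<\dim V<g$, and $K_V+B_V\sim_\Q Q|_V$ for a class $Q$ restricted from $Y'$ with
\[\deg Q\le\deg(K_G+S_G)+(g-\dim V)\deg L_G.\]
Granting this, choose $J$ so that the $\bL_j$ with $j\in J$ form a frame on $V$. Then $A'=-(Q+\sum_JL_{j,G})|_V$ is ample by \eqref{eq:neg}. By the negativity lemma, the pullback of $L_{j,G}$ to a high resolution of $V$ is $\bL_j|_V$ plus an effective divisor. So we obtain a generalized pair on $V$ as in Setup \ref{setup}, with nef part $\sum_J\bL_j|_V+\bA'$, whose log discrepancies are at most those of $(V,B_V)$. This contradicts the inductive hypothesis. It remains to prove the claim.

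Suppose that $\bL$ is linear. Let $H\sim L_G$ be the strict transform of a general hyperplane, let $V$ be its normalization, and set $Q=K_G+S_G+H$. Since $S_G$ is ample, it meets $H$ in codimension two. There $(G,S_G+H)$ is not plt, so the different $B_V$ has a coefficient $\ge1$.

Suppose that $\bL$ is not linear. Let $Z$ be a model of $k(\bL)\subset\C(G)$ on which $\bL$ descends, and let $r=\dim Z$. We choose $Z$ as the general fiber of a model over $Y''$, so that the divisors $Q$ and $K_{\mathcal F}$ below are restricted from $Y'$. Take a resolution $\mu\colon\tilde G\to G$ with simple normal crossing exceptional locus and a morphism $\pi\colon\tilde G\to Z$. Set $Q=\mu_*K_{\tilde G/Z}$. By Theorem \ref{thm:fujita}, $K_Z+rL$ is pseudo-effective, so
\[\deg Q\le\deg K_G+r\deg L_G<0.\]
In particular $r<g$, as otherwise $Q$ would be effective.

Let $\mathcal F$ be the foliation defined by $G\dashrightarrow Z$, and let $V$ normalize the closure of a general leaf. The divisor $Q-K_{\mathcal F}$ is effective, and $K_{\mathcal F}|_V$ is canonically the sum of $K_V$ and an effective divisor \cite[Section 3]{AD14}. Thus $Q|_V=K_V+B_V$ with $B_V\ge0$. The crepant pullback of $B_V$ to the fiber $\tilde V$ of $\pi$ is the restriction of the $\mu$-exceptional divisor $\tilde B=\mu^*Q-K_{\tilde G/Z}$.

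Assume that $(V,B_V)$ is klt. As $-\mu^*Q$ is nef and big, we can write $-\mu^*Q\sim_\Q\Gamma+\pi^*H$, where $H$ is an ample $\Q$-divisor, $\Gamma\ge0$, and $\tilde B^++\Gamma$ is klt on $\tilde V$. By Theorem \ref{thm:wp},
\[K_{\tilde G/Z}+\tilde B^++\Gamma\sim_\Q\tilde B^--\pi^*H\]
is pseudo-effective. Its pushforward $-\mu_*\pi^*H$ is not. Hence $(V,B_V)$ is not klt, and the claim follows.
\end{proof}

We next prove a criterion for units to be linear. It rests on a Riemann--Roch computation.

\begin{lemma}\label{lem:grr}
Let $\pi\colon W\to Z$ be a contraction of smooth projective varieties whose general fiber $V$ is rational of dimension $d\ge1$. Let $L_0,\dots,L_d$ be semiample Cartier divisors on $W$ whose sum $L$ is big on $V$. Set $L_I=\sum_{j\in I}L_j$, and assume that $H^*(V,-L_I)=0$ for all nonempty $I\subsetneq\{0,\dots,d\}$. Let $D=\pi_*(L_0\cdots L_d)$. Then
\[K_{W/Z}+L-\pi^*D\sim_\Q E_1-E_2,\]
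where $E_1,E_2\ge0$ and $\pi(E_2)$ has codimension at least two.
\end{lemma}

\begin{proof}
The sheaves $R^q\pi_*\omega_{W/Z}(L_I)$ are torsion-free, and $R^d\pi_*\omega_{W/Z}=\OO_Z$ \cite{Kol86}. By Serre duality on $V$, they all vanish when $I$ is nonempty and proper. For $I=\emptyset$ only $q=d$ contributes. For the full set only $\mathcal D=\pi_*\omega_{W/Z}(L)$ contributes, by Kawamata--Viehweg vanishing. Thus, in the Grothendieck group of $Z$,
\[R\pi_*\Big(\omega_{W/Z}\cdot\prod_{j=0}^d\big(\OO(L_j)-1\big)\Big)=\mathcal D-1.\]
The Chern character of the class in parentheses begins with $L_0\cdots L_d$. By Grothendieck--Riemann--Roch, $\mathcal D$ has rank one and $c_1(\mathcal D)\sim_\Q D$. Now use the nonzero map $\pi^*\mathcal D\to\omega_{W/Z}(L)$ over the locus where $\mathcal D$ is invertible.
\end{proof}

Suppose that the $L_j$ come from a birational model of $W$ that is flat over $Z$. Then $D$ is the class of their Deligne pairing, and it commutes with base change. Since $d+1$ general members of free linear systems have no common zero on a given fiber, $D$ is semiample, and it is free if the $L_j$ are free.

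Now let $Y$ be $\Q$-factorial, and let $\gamma$ be a linear form on $N^1(Y)$ that is nonnegative on pseudo-effective classes. Set $\deg\mathbf D=\gamma(D_Y)$. Call a model $Z$ of a subfield $k$ \emph{adapted} if every prime divisor of $Y$ has image of codimension at most one in $Z$. By flattening, all sufficiently high models are adapted. A divisor lying over a subset of codimension two of an adapted model has zero trace on $Y$. In particular, $\deg K_Z$ is the same for all adapted models $Z$ of $k$, and we denote it by $\deg K_k$.

\begin{proposition}\label{prop:linear}
Let $\sum_{i\in T}m_i\bM_i$ be a sum of units with $m_i>0$. Set $k_0=k(T)$ and $r=r(T)$. Assume that:
\begin{enumerate}
\item $m(T)=r$, and $m(J)<r(J)$ whenever $0<r(J)<r$;
\item every unit defined over $k_0$ has degree at least $1$, and each $\bM_i$ has degree $1$;
\item $\deg K_{k_0}<-r$.
\end{enumerate}
Then every $\bM_i$ is linear.
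\end{proposition}

\begin{proof}
We show that $\deg K_k<-\dim k$ for every subfield $\C\ne k\subset k_0$. For $k=k(\bM_i)$, Theorem \ref{thm:fujita} then gives the result.

Suppose that $k$ is a counterexample of maximal dimension, so that $k\ne k_0$. Let $k\subsetneq k'\subset k_0$ be a subfield and let $d=\dim k'-\dim k$. Then
\begin{equation}\label{eq:star}
\deg K_{k'}-\deg K_k<-d.
\end{equation}
Below, $\pi\colon W\to Z$ is a morphism between sufficiently high models of $k'$ and $k$, and $V$ is its general fiber. By \eqref{eq:star} and Theorem \ref{thm:wp}:
\begin{itemize}
\item[($*$)] if $L$ is a sum of at most $d$ of the $\bM_i$, with repetitions allowed and all defined over $k'$, then $K_V+L|_V$ is not pseudo-effective.
\end{itemize}
Likewise, by \eqref{eq:star} and (2):
\begin{itemize}
\item[($**$)] if $L_0,\dots,L_d$ are among the $\bM_i$ and satisfy the hypotheses of Lemma \ref{lem:grr}, then $\pi_*(L_0\cdots L_d)$ is not the class of a unit.
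\end{itemize}
Let $T'\subset T$ be the set of $i$ such that $\bM_i$ is not defined over $k$.

\medskip
\noindent\textbf{Step 1.} \emph{The units $\bM_i$ with $i\in T'$ are linear.}

Take $k'=k\,k(\bM_i)$, and let $Z_i$ be a model of $k(\bM_i)$ carrying $M_i$. By ($*$) and Theorem \ref{thm:fujita}, $M_i|_V$ is pulled back from $\OO(1)$ by a birational morphism $V\to\PP^d$. Since $M_i^d\cdot V=1$, the variety $V$ maps birationally onto its image in $Z_i$. If $\dim Z_i=d$, then $\bM_i$ is linear.

Otherwise these images form a nonconstant family. Let $Z_0$ be a resolution of the closure of the image of $Z$ in the Hilbert scheme of $Z_i$. Let $D_0$ be the pushforward of $M_i^{d+1}$ from the universal family to $Z_0$. It is semiample. It is positive on every curve through a general point, because the corresponding members sweep out a $(d+1)$-fold on which $M_i$ is big. So $D_0$ is big, and its pullback $\pi_*(M_i^{d+1})$ is a unit. Taking all $L_j=M_i$ contradicts ($**$).

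\medskip
\noindent\textbf{Step 2.} \emph{Let $k'$ be arbitrary. If $L_1,\dots,L_d$ are taken from $T'$, are defined over $k'$ and form a frame on $V$, then $L_1\cdots L_d\cdot V=1$.}

We use induction on $d$, the case $d=0$ being trivial. By ($*$), a $(K_W+\sum L_j)$-MMP over $Z$ ends with a Mori fiber space $W'\to W''$. On its general fiber $G$, the divisor $P=-K_G-\sum L_{j,G}$ is ample. We may assume that $L_1,\dots,L_g$ form a frame on $G$. The other $L_j$ are trivial on $G$, since a general member would otherwise give a boundary component with coefficient one, contrary to Proposition \ref{prop:klt}. Hence they are defined over $\C(W'')$, and they form a frame on the general fiber of $W''\to Z$. By induction, it is enough to show that general members $D_1,\dots,D_g$ of the first $g$ systems meet in just one point on a resolution of $G$.

They meet transversally, at points where the resolution is an isomorphism. Suppose that $x_1\ne x_2$ are two such points. Choose an effective $\Lambda\sim_\Q P/2$ that is a small multiple of a general hypersurface of high degree through $x_1$ and $x_2$, and let $\lambda$ be its coefficient. Then $x_1$ and $x_2$ are isolated non-klt points of
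\[\Big(G,\ \Lambda+\big(1-\tfrac\lambda g\big)\sum D_j\Big).\]
This contradicts the connectedness lemma.

\medskip
\noindent\textbf{Step 3.} \emph{The subfield $k$ does not exist.}

By (1), we have $m(T\setminus T')<\dim k$. Hence $r(T')\ge m(T')>r-\dim k$. So some independent sequence of units from $T'$ is dependent over $k$. Choose a minimal one, $L_0,\dots,L_d$, and let $k'$ be the smallest subfield containing $k$ and all the $k(\bL_j)$. By minimality and Rado's theorem, $\dim k'-\dim k=d\ge1$.

For $I\subsetneq\{0,\dots,d\}$, consider the subfield generated by $k$ and the $k(\bL_j)$ with $j\in I$. Let $V_I$ be the general fiber over $Z$ of a high model of it. Then $\dim V_I\ge|I|$, and we may assume that $V\to V_I$ is a morphism. Choose a frame on $V_I$ from the $L_j$ with $j\in I$, and extend it to a frame on $V$ using $L_0,\dots,L_d$. By Step 2, the added terms have intersection number one on the general fiber of $V\to V_I$. As they are free, this fiber is rational. In particular $V$ is rational, and
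\[H^*(V,-L_I)=H^*(V_I,-L_I)\]
by \cite[Theorem 7.1]{Kol86}. For $I\ne\emptyset$, the right-hand side vanishes by Serre duality, Kawamata--Viehweg vanishing and ($*$).

Thus Lemma \ref{lem:grr} applies, and for high $Z$ the class $D=\pi_*(L_0\cdots L_d)$ is free. The independent sequence $L_0,\dots,L_d$ extends to a frame on $W$ by $\dim Z-1$ copies of an ample divisor on $Z$, so $D\not\equiv0$. Hence $D$ is a unit, which contradicts ($**$).
\end{proof}

We say that an effective $\Q$-divisor $\Xi$ \emph{cuts out} a smooth point $y$ if $(Y,\Xi)$ is lc near $y$ and $\{y\}$ is an lc center.

\begin{theorem}\label{thm:cut}
In Setup \ref{setup}, let $U\subset Y$ be a dense open set. Then some effective $\Xi\sim_\Q M_Y+A_Y$ cuts out a point of $U$.
\end{theorem}

\begin{proof}
We use induction on $n$. By Proposition \ref{prop:klt}, we may assume that $Y$ is a $\Q$-factorial Mori dream space. Call a balanced sum $\bM'$ \emph{admissible} if $M_Y-M'_Y$ is pseudo-effective. This difference is then $\Q$-linearly equivalent to some $\Delta'\ge0$, and we may replace $(\Delta,\bM,U)$ by $(\Delta+\Delta',\bM',U\setminus\Delta')$. The new pair is again generalized klt, by Proposition \ref{prop:klt}.

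\medskip
\noindent\textbf{Step 1.} \emph{We may assume that $\bM$ has a tight set $T$ of linear units which satisfies condition (1) of Proposition \ref{prop:linear}.}

Choose an admissible sum, still called $\bM$, and a tight set $T$ whose rank $r$ is as small as possible. Then condition (1) holds. Let $k_0=k(T)$. Consider the problem of maximizing $\sum x_j$, where $x_j\ge0$, the $\bL_j$ are units defined over $k_0$, and $M_{T,Y}-\sum x_jL_{j,Y}$ is pseudo-effective.

The classes $L_{j,Y}$ are nonzero lattice points of a pointed rational polyhedral cone. By Gordan's lemma, finitely many of them are minimal for the order defined by the cone, and each class dominates a minimal one. So this is a finite, bounded, rational linear program, and its value $\lambda$ is at least $r$. Fix a rational optimal solution $(x_j)$. Duality gives a linear form $\gamma$, nonnegative on pseudo-effective classes, such that all units over $k_0$ have degree at least $1$ and those with $x_j>0$ have degree $1$.

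Move along the segment from $\bM_T$ to $\frac r\lambda\sum x_j\bL_j$. The total weight stays equal to $r$. If condition (1) failed somewhere, then at the first such point Lemma \ref{lem:comb}(4) would give an admissible sum with a tight set of smaller rank. So condition (1) holds throughout, and we may replace $\bM_T$ by the endpoint. Now conditions (1) and (2) hold, and $k(T)$ is still $k_0$.

Let $W$ be a high model of $k_0$, and let $\pi\colon\tilde Y\to W$ be a morphism from a high log resolution of $Y$, with crepant boundary $\tilde\Delta$. Set $\mathbf P=\bM-\bM_T+\bA$. It is nef and big. So $P\sim_\Q\eta M_T+\Gamma$ on $\tilde Y$, where $\eta>0$, $\Gamma\ge0$ and $(\tilde Y,\tilde\Delta^++\Gamma)$ is klt. By Theorem \ref{thm:wp},
\[K_{\tilde Y/W}+\tilde\Delta^++\Gamma\sim_\Q\tilde\Delta^--\pi^*\big(K_W+(1+\eta)M_T\big)\]
is pseudo-effective. Since $\tilde\Delta^-$ is exceptional over $Y$, we get $\deg K_{k_0}\le-(1+\eta)r$. Thus Proposition \ref{prop:linear} applies.

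\medskip
\noindent\textbf{Step 2.} \emph{For general $w\in W$, there is an effective $\Xi_W\sim_\Q M_T$ which is lc near $w$, and whose only lc place there is the exceptional divisor $E_w$ of the blow-up of $w$.}

Take $\Xi_W=\sum_{i\in T}\frac{m_i}{N}\sum_{l=1}^ND_{il}$, where $N\gg0$ and the $D_{il}\in|M_i|$ are general members through $w$. It has multiplicity $r$ at $w$, and it induces a weighted hyperplane arrangement $\Xi_E$ on $E_w\simeq\PP^{r-1}$. Consider a subspace of $T_w^*W$ of dimension $c$, with $0<c<r$. Let $J$ be the set of $i$ for which it contains the differentials of all members of $|M_i|$ through $w$. The hyperplanes in this subspace have total weight $m(J)+O(1/N)$, with a uniform constant. This is less than $c$, by condition (1). So $(E_w,\Xi_E)$ is klt, and the assertion follows from inversion of adjunction.

If $r=n$, we finish by adding an effective representative of $A_Y$, chosen before $w$. From now on, assume that $r<n$.

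\medskip
\noindent\textbf{Step 3.} \emph{The fiber over $w$ inherits Setup \ref{setup}.}

Let $Y\dashrightarrow Y^*$ be the ample model of the big divisor $P_Y$. It is a birational contraction, and multiples of $P_Y$ and $P^*=P_{Y^*}$ have the same sections. We may assume that there is a morphism $\mu\colon\tilde Y\to Y^*$. Shrink $U$ so that $Y$, $Y^*$ and $\tilde Y$ agree over it. By the negativity lemma, $\mu^*P^*=P+R$ with $R\ge0$ exceptional. Set $\tilde B=\tilde\Delta-R$. Then $\mu_*\tilde B\ge0$ and
\[K_{\tilde Y}+\tilde B+\pi^*\Xi_W\sim_\Q-\mu^*P^*.\]
Let $\tilde V=\pi^{-1}(w)$ and $V=\mu(\tilde V)$. As $w$ is general, $(\tilde Y,\tilde B)$ is log smooth over a neighborhood of $w$.

Take a log resolution $\hat\mu\colon\hat Y\to Y^*$ that is obtained from $\tilde Y$, over this neighborhood, by base change from a log resolution of $\Xi_W$. Let $\hat B$ be the crepant pullback of $\tilde B+\pi^*\Xi_W$. Then $\lfloor\hat B\rfloor=E+E'-N'$. Here $E$ is the product of $\tilde V$ with the strict transform of $E_w$, the divisor $E'\ge0$ is disjoint from $E$, and $N'\ge0$ is exceptional. Since $R^1\hat\mu_*\OO(-\lfloor\hat B\rfloor)=0$, the map $\OO_{Y^*}\to\hat\mu_*\OO_E(N')$ is surjective. It factors through the inclusions
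\[\OO_V\subset\mu_*\OO_{\tilde V}\subset\mu_*\OO_{\tilde V}\big(\lceil-\tilde B\rceil|_{\tilde V}\big)\subset\hat\mu_*\OO_E(N'),\]
so these are equalities. Hence $V$ is normal, and $\Delta_V=\mu_*(\tilde\Delta|_{\tilde V})\ge\mu_*(\tilde B|_{\tilde V})\ge0$. By Lemma \ref{lem:comb}(4), the generalized pair $(V,\Delta_V+\mathbf P|_V)$ is as in Setup \ref{setup}.

\medskip
\noindent\textbf{Step 4.} \emph{We construct $\Xi$.}

By induction, an effective representative of the trace of $\mathbf P|_V$ cuts out a point $y\in U\cap V$ on $V$. Adding $\mu_*(R|_{\tilde V})$, which misses $y$, we obtain $\Xi_V\sim_\Q P^*|_V$. Since $P^*$ is ample, $\Xi_V$ is the restriction of an effective $\Xi'\sim_\Q P^*$. Together, $\Xi'$ and $\Xi_W$ give an effective divisor $\Xi\sim_\Q M_Y+A_Y$ on $Y$ that equals $\Xi'+\pi^*\Xi_W$ on $U$.

Near $y$, the blow-up of $V$ extracts an lc place $V\times E_w$, whose different is $\Xi_V\times E_w+V\times\Xi_E$. By inversion of adjunction, $(Y,\Xi)$ is lc near $y$. By adjunction, it stops being lc at $y$ once we add any positive multiple of a general hypersurface through $y$. So $\Xi$ cuts out $y$.
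\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

\begin{proof}
By Lemma \ref{lem:comb}(2), there is a balanced sum $\sum b_i\bM_i$ on $Y$ with $m_i>b_i+1-\eps$ in case (a), and with $m_i>(2-\eps)b_i$ in case (b). Note that $b(J)\ge d(J)$. In both cases, the numbers $\theta_i=m_i-b_i$ satisfy
\begin{equation}\label{eq:theta}
\theta_i>0\ \text{ for all }i,\qquad\theta(J)>1-\eps\ \text{ whenever }d(J)>0.
\end{equation}
These conditions are open. We mix $\Delta$ with a log Fano boundary and perturb, changing $\eps$ and the $m_i$ slightly. So we may assume that all coefficients are rational and that $-(K_X+\Delta+\sum m_if^*M_i)$ is ample. Let $A$ be a general effective representative of this class with small coefficients, and set $\Gamma=\Delta+A$. Then $(X,\Gamma)$ is klt, $(F,\Gamma_F)$ is $\eps$-lc, and $K_F+\Gamma_F\sim_\Q0$.

\medskip
\noindent\textbf{Step 1.} \emph{We make a general fiber the only lc center.}

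By \cite[Theorem 0.2]{Amb}, there is a klt pair $(Y,\Gamma_Y)$ with $K_Y+\Gamma_Y+\sum m_iM_i\sim_\Q0$. Choose a smooth dense open set $U\subset Y\setminus\Gamma_Y$ over which $X$ and the components of $\Gamma$ are flat, the fibers are general, and a log resolution of $(X,\Gamma)$ is log smooth. We also require that, whenever $d(J)=0$, the birational contraction given by $\sum_{i\notin J}M_i$ is an isomorphism on $U$.

Apply Theorem \ref{thm:cut} to $\sum b_i\bM_i$, taking for $\bA$ a small multiple of $\sum\bM_i$ and putting the remainder of $\sum m_iM_i$ in the boundary. After tie-breaking \cite[Section 8.7]{Kol07}, we obtain $y\in U$ and an effective $\Xi\sim_\Q\sum a_iM_i$, with $a_i$ arbitrarily close to $b_i$. The pair $(Y,\Xi)$ is lc near $y$, and there it has a unique lc place $E$, whose center is $y$. Redefine $\theta_i=m_i-a_i$, so that \eqref{eq:theta} still holds.

By Nadel vanishing, there are divisors $H_i\in|M_i|$ missing $y$. Set
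\[B=\Gamma+f^*\Big(\Xi+\sum\theta_iH_i\Big),\qquad F=f^{-1}(y).\]
Then $K_X+B\sim_\Q0$. For $0<\eta\le1$, the pair $(X,B-\eta A)$ is lc near $F$, and its only lc place there is $E\times F$. By the connectedness lemma, it is klt away from $F$. Letting $\eta\to0$, we see that $(X,B)$ is lc.

\medskip
\noindent\textbf{Step 2.} \emph{We degenerate $X$.}

Apply Theorem \ref{thm:special} to $(X,\Delta)$, the boundary $B-A$ and $v=\ord_{E\times F}$. We get a polarized family $(\mathcal X,\mathcal L)$ with central fiber $(X_0,L_0)$. Let $\mathcal B$ and $\mathcal H_i$ be the closures of $B\times\mathbb G_m$ and $f^*H_i\times\mathbb G_m$. The divisor $X_0$ is an lc place of $(X,B)\times(\mathbb A^1,0)$, so $(\mathcal X,\mathcal B+X_0)$ is crepant birational to this product. By adjunction, $(X_0,B_0)$ is lc and $K_{X_0}+B_0\sim_\Q0$, where $B_0=\mathcal B|_{X_0}$.

Let $\mathfrak a_j\subset\OO_Y$ be the valuation ideals of $E$, and set
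\[\mathcal C=\operatorname{Spec}_Y\bigoplus_{j\in\mathbb Z}\mathfrak a_jt^{-j},\qquad C=\operatorname{Spec}\bigoplus_{j\ge0}\mathfrak a_j/\mathfrak a_{j+1}.\]
Since $f$ is flat over $y$ with integral fiber, the valuation ideals of $v$ are the $\mathfrak a_j\OO_X$. Therefore $X\times_Y\mathcal C$ is an open subset of $\mathcal X$, and $C\times F$ is an open subset of $X_0$. On it, $L_0$ is the pullback of $L|_F$, and $B_0$ is the sum of $C\times\Gamma_F$ and a divisor pulled back from $C$.

As $F$ is complete, a pluricanonical form defining $B_0$ is the exterior product of a form on $C$ and a form defining $\Gamma_F$. Thus $(X_0,B_0)$ is crepant birational to a product
\[(\tilde C,B_1)\times(\tilde F,B_2)\]
of projective log smooth sub-pairs. The coefficients of $B_1$ are at most $1$, and those of $B_2$ are at most $1-\eps$.

\medskip
\noindent\textbf{Step 3.} \emph{Every prime divisor $P\subset X_0\setminus(C\times F)$ is, as a valuation, of the form $Q\times F$ for a divisor $Q$ over $\tilde C$.}

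Let $J=\{i\mid P\subset\mathcal H_i\}$, and suppose that $d(J)=0$. Then $H'=\sum_{i\notin J}H_i$ is the pullback of an ample divisor by a birational morphism that is an isomorphism near $y$. So $\OO(C)$ is spanned by the initial forms of functions $\varphi\in\OO(Y\setminus H')$. Such a form is the restriction to $X_0$ of $t^{-v(\varphi)}\varphi$, which has poles only along the $\mathcal H_i$ with $i\notin J$. Hence all of $\OO(C)$ is regular along $P$. For $q\gg0$, sections of $qL|_F$ extend to $X$, and therefore to $\mathcal X$. It follows that every element of
\[H^0(C\times F,qL_0)=\OO(C)\otimes H^0(F,qL)\]
is regular along $P$. This is absurd, since $\OO(qL_0+P)$ is globally generated for $q\gg0$.

Thus $d(J)>0$. The coefficient of $P$ in $B_0$ is at least $\theta(J)$, so its log discrepancy is less than $\eps$ by \eqref{eq:theta}. Over a log smooth sub-lc pair, every divisor with log discrepancy less than $1$ is toroidal. Its log discrepancy is $\sum w_l(1-\beta_l)$, where the $\beta_l$ are the boundary coefficients and the weights $w_l$ are nonnegative integers. For $P$, the weights along the components of $B_2$ must therefore vanish. This proves the assertion.

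\medskip
\noindent\textbf{Step 4.} \emph{The varieties $X_0$ and $X$ are products.}

By Step 3, a section of $qL_0$ over $C\times F$ extends to $X_0$ exactly when its coefficients in $\OO(C)$ satisfy lower bounds $\ord_Q\ge-qc_Q$, with constants $c_Q$. Hence
\[H^0(X_0,qL_0)=S_q\otimes H^0(F,qL)\]
for a graded ring $S$ with $S_q\subset\OO(C)$. Evaluation at a point of $F$ makes $S$ a quotient of the section ring of $L_0$, so $S$ is finitely generated. Thus $X_0\simeq\operatorname{Proj}S\times F$.

Let $A_1,A_2$ be the pullbacks of very ample divisors from the two factors. Since $X_0$ is of Fano type, $H^2(\OO_{X_0})=0$ and $H^1(X_0,A_j)=0$. So the $A_j$ and their sections extend over an \'etale neighborhood of $0\in\mathbb A^1$. On a nearby fiber, which is isomorphic to $X$, they define morphisms $g_1,g_2$ such that $(g_1,g_2)$ is a closed embedding. The numerical dimensions of the $A_j$ are constant in the family. Comparing dimensions, we get $X\simeq g_1(X)\times g_2(X)$.

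Finally, the fiber $F\subset X$ specializes to the copy of $F$ over the vertex of $C$, on which $A_1$ is trivial. So $F$ is a fiber of $g_1$, and $f$ factors through $g_1$ by rigidity. The induced contraction $g_1(X)\to Y$ is birational, because the dimensions agree.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Sharpness is shown in Example \ref{ex:sharp}. For the inequality we may assume that $\eps>0$, by mixing $\Delta$ with a log Fano boundary and passing to the limit. The hypotheses restrict to a general copy of $X_j$ in $X$, and each $M_i$ is nontrivial on some factor. So we may assume that $X$ is indecomposable, of dimension $n$.

If $\sum c_iM_i\equiv0$ is a nontrivial relation with $\sum c_i\ge0$, then some $c_i$ is negative. We can then move $(m_i)$ in the direction $(c_i)$ until a coefficient vanishes. Thus we may assume that $s\le\rho(X)$.

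For $J\subset[s]$, let $X\to Y_J$ be the contraction given by $\sum_JM_i$. Then $r(J)=\dim Y_J$, and the $M_i$ with $i\in J$ descend to Cartier divisors on $Y_J$. Let $\mu$ be either of the functions $J\mapsto|J|$ and $J\mapsto r(J)$, and set $r_\eps=r+(1-\eps)\mu$. It suffices to prove, for both choices of $\mu$, that
\begin{equation}\label{eq:goal}
m([s])\le n+1+(1-\eps)\max\{\mu([s])-2,0\}.
\end{equation}
For the contraction $X\to Y_T$, conditions (a) and (b) of Theorem \ref{thm:split} correspond to the two choices of $\mu$, and both read
\begin{equation}\label{eq:cond}
m(J)>r_\eps(T)-r_\eps(T\setminus J)\quad\text{for all nonempty }J\subset T.
\end{equation}
A minimal set $T$ with $m(T)>r_\eps(T)$ satisfies \eqref{eq:cond}. Since $X$ is indecomposable, we conclude that
\begin{equation}\label{eq:flat}
m(J)\le r_\eps(J)\quad\text{whenever }r(J)<n.
\end{equation}
This gives \eqref{eq:goal} if $r([s])<n$.

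Otherwise, let $T$ be maximal with $r(T)<n$. Let $F$ be a general fiber of $X\to Y_T$, and set $d=\dim F$. The $M_i$ with $i\notin T$ are big on $F$. By \cite[Theorem 3.1]{E+}, we have $m([s]\setminus T)=d+\theta$ with $\theta\le1$. So \eqref{eq:flat} gives
\[m([s])\le n+\theta+(1-\eps)\mu(T).\]
Suppose that \eqref{eq:goal} fails. Then $T\ne\emptyset$, $\mu(T)=\mu([s])-1$, $\theta>\eps$, and
\begin{equation}\label{eq:excess}
m(T)>r_\eps(T)-(\theta-\eps).
\end{equation}

We claim that $(F,\Delta_F)$ is $\theta$-lc. If $\mu=r$, then $F=\PP^1$ and $\deg\Delta_F\le1-\theta$. In the other case, only one divisor $M$ has its index outside $T$, and $K_F+B+(d+\theta)M|_F\sim_{\mathbb R}0$ for some $B\ge\Delta_F$. By Theorem \ref{thm:fujita}, $M|_F$ is the pullback of a hyperplane by a birational morphism $F\to\PP^d$. So $(F,B)$ is crepant to a pair on $\PP^d$ whose boundary has degree $1-\theta$. A boundary of degree one on $\PP^d$ is lc, so the claim follows by convexity.

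Let $\emptyset\ne J\subset T$. If $\mu(T\setminus J)<\mu(T)$, then \eqref{eq:flat} and \eqref{eq:excess} give
\[m(J)>r_\eps(T)-r_\eps(T\setminus J)-(\theta-\eps)\ge r_\theta(T)-r_\theta(T\setminus J).\]
If $\mu(T\setminus J)=\mu(T)$, then $\mu=r$ and the last expression is $0$, which is again less than $m(J)$. So \eqref{eq:cond} holds with $\theta$ in place of $\eps$. By Theorem \ref{thm:split}, $X$ is a product, which is a contradiction.
\end{proof}

Corollary \ref{cor:can} is the case $\eps=1$, $p=1$.

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Let $\rho_j=\rho(X_j)$ and $c_j=\dim X_j+\rho_j-\sum m_i$, where the sum runs over the $i$ with $M_i|_{X_j}\not\equiv0$. Then $c\ge\sum c_j$. By Theorem \ref{thm:main}, we have $c_j\ge0$, and $c_j\ge1+\eps(\rho_j-2)$ if $\rho_j\ge2$. If $\rho_j=1$ and $c_j<1$, then $X_j$ is a projective space by Theorem \ref{thm:fujita}. So every factor of $X'$ has $c_j\ge1$ and $c_j\ge\min\{\frac12,\eps\}\rho_j$.
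\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
The toric Fano variety $X$ of $P$ is Gorenstein, hence canonical. The $P_i$ give nontrivial nef Cartier divisors $M_i$ with $-K_X\equiv\sum\lambda_iM_i$. Contractions of $X$ are toric, so $X$ is indecomposable. Now apply Theorem \ref{thm:main} with $\eps=1$.
\end{proof}

\section{Examples}\label{sec:ex}

On a product of Fano type varieties of positive dimension, no extremal ray of the nef cone is big. This shows that the varieties constructed below are indecomposable.

\begin{example}\label{ex:sharp}
Fix $2\le\nu\le n$ and positive integers $a_1,\dots,a_{\nu-1}$ with sum $n-1$. Let
\[X=\PP\big(\OO\oplus\OO(1,\dots,1)\big)\longrightarrow\prod\PP^{a_i}.\]
This is a smooth toric variety with $\rho(X)=\nu$. Its nef cone is spanned by the hyperplane classes $H_i$ and the big tautological class $\xi$. Let $S\sim\xi-\sum H_i$ be the negative section. The pair $(X,(1-\eps)S)$ is $\eps$-lc, and
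\[-K_X-(1-\eps)S\equiv(1+\eps)\xi+\sum(a_i+1-\eps)H_i.\]
The coefficients add up to $n+1+(1-\eps)(\nu-2)$. Products of these pairs and of projective spaces give equality in \eqref{eq:main} in all cases.
\end{example}

\begin{example}\label{ex:klt}
Let $q\ge3$, $e\ge1$ and $\eps=2/q$. Consider $\PP(\OO\oplus\OO(q,1,\dots,1))$ over $\PP^1\times(\PP^1)^e$. With notation as above,
\[-K-(1-\eps)S\equiv(1+\eps)\xi+(2-\eps)(H_1+\dots+H_e),\]
where $H_1,\dots,H_e$ come from the last $e$ factors. This class contracts $S$ along the first factor. The image $X$ is an indecomposable $\eps$-lc Fano variety with $\dim X=e+2$ and $\rho(X)=e+1$, and $\xi,H_1,\dots,H_e$ descend to Cartier divisors on it. Hence
\[\tau_X\ge\dim X+(1-\eps)\big(\rho(X)-2\big).\]
So the coefficient $1-\eps$ in \eqref{eq:main} cannot be lowered for these values of $\eps$, even when $\Delta=0$. Moreover, $c_X\le2+\eps(e-1)$, so the bound in Corollary \ref{cor:bounded} has to depend on $\eps$.
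\end{example}

\end{document}
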